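# Magnetic catalysis on probe branes: a proof at arbitrary field, temperature and quark mass, and its extension to finite density

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that an external magnetic field moves the ground state of a probe flavour brane away from the chirally symmetric embedding at every radius. At vanishing density the proof covers any background whose warp factor transverse to the field increases towards the boundary. It holds at any field, temperature and quark mass, and across first order transitions. We show that the condition on the warp factor cannot be dropped. For the D3/D7 and D3/D5 systems we prove the same ordering at any fixed charge density, and deduce that a non-zero condensate is strictly increasing in the field. For the Witten–Sakai–Sugimoto model we obtain an exact variational formula for the phase boundary. It shows that the chiral restoration temperature increases strictly with the field and stays below $0.238/L$, where $L$ is the separation of the flavour branes.

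# 1 Introduction

## 1.1 Motivation

A magnetic field $H$ promotes chiral symmetry breaking in many field theories, an effect known as magnetic catalysis [14]. At strong coupling it was found in the D3/D7 system [3, 8, 11] and in the Witten–Sakai–Sugimoto model [6, 17]. Kundu's thesis [20] compares these two models and closes with the conjecture that the effect is universal.

The support for this conjecture is of two kinds. The first is the instability of the symmetric embedding, which has been established for general D$p$/D$q$ systems [12]. The second is a large body of numerical work. It includes other backgrounds [2, 5, 18] and the D3/D7 and D3/D5 systems at finite density [9, 15, 16].

It is also known that catalysis can fail. On the lattice the transition temperature of QCD falls with the field [4]. This is attributed to sea quarks [7] and has been reproduced with backreacting flavour branes [13]. Inverse catalysis also occurs without backreaction, at fixed chemical potential [21] and in models with adjustable couplings [10].

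It is therefore natural to ask what makes a probe brane show catalysis. To our knowledge there is no general argument in the literature. An instability does not tell us how the ground state depends on $H$, and expansions at large mass cover only a corner of the phase diagram. The comparison of brane slopes in refs. [17, 20] holds fixed the ratio of the horizon radius to the tip radius, which itself varies with $H$. The main obstacle is that the equation of motion has several solutions with the same sources, and the ground state jumps between them.

We avoid this obstacle by comparing global minima of the free energy directly. At vanishing density the field acts like a discount factor in an optimal control problem, with the radius playing the role of time. We adapt to this setting the idea of ordering optimal paths by their discount factors, which is known in economics [22], together with a standard exchange argument (see e.g. ref. [23]). At finite density this analogy fails, and we need a new estimate on the slope of the brane.

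## 1.2 The probe brane action

We set $2\pi\alpha'$ and the curvature radius to one and take $H\ge0$. We consider static, homogeneous embeddings described by a single function $\theta(u)\in[0,\theta_{\max}]$. The radius $u$ runs from the horizon or the end of the geometry, $u_h$, to the boundary at infinity. The chirally symmetric embedding is $\theta\equiv0$.

At vanishing density the Dirac–Born–Infeld (DBI) free energy is, up to a positive constant,

$$
F_H[\theta]=\int_{u_h} du\,\sqrt{1+\frac{H^2}{G(u)^2}}\;V(u,\theta)\sqrt{a(u)+\kappa(u)\,(\partial_u\theta)^2}\,. \tag{1.1}
$$

Here $G$ is the string frame metric component in the plane perpendicular to the field, and $a,\kappa>0$. In the probe limit none of these functions depends on $H$. We allow two kinds of probe.

- **Slipping probes.** $V$ is continuous, decreases strictly with $\theta$, and vanishes at $\theta_{\max}$. For D3/D7 ($n=3$) and D3/D5 ($n=2$) we have $G=u^2$, $V=u^n\cos^n\theta$, $a=1$ and $\kappa=u^2f$, with $f=1-u_h^4/u^4$.
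- **Joining probes.** These are brane–anti-brane pairs with asymptotic separation $L$ along a direction $x^4$. We put $\theta=L/2-x^4$ and $\theta_{\max}=L/2$. Then $V>0$ is independent of $\theta$ for $\theta<\theta_{\max}$, and $V=0$ at $\theta_{\max}$. For the Witten–Sakai–Sugimoto model $G=u^{3/2}$, $V=u^4$ and $\kappa=f=1-u_h^3/u^3$. Also $a=u^{-3}$ in the deconfined phase and $a=u^{-3}/f$ in the confined phase.

A Minkowski or U-shaped embedding with its tip at $u_0$ is represented by setting $\theta=\theta_{\max}$ for $u\le u_0$. In this way all topologies compete in one variational problem, with $\theta(u_h)$ free. We write $F_H[\theta;u]$ for the integral cut off at $u$.

A *ground state* is a minimum of the renormalized free energy with given sources (the quark mass $m$, or $L$). In particular, no change of the profile within a bounded range of $u$ lowers $F_H$. As is customary, we assume that ground states exist and have the usual near-boundary expansion. We do not assume that they are unique.

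## 1.3 Outline

In section 2 we prove that the ground states of (1.1) are ordered by the field. In section 3 we extend this to the D3/D7 and D3/D5 systems at finite density and discuss their phase structure. Section 4 treats the phase boundary of joining probes and shows that our hypothesis on $G$ is needed. We conclude in section 5. Two algebraic estimates are given in the appendix.

# 2 Magnetic catalysis at vanishing density

## 2.1 Introductory remarks

Throughout the paper $\theta_1$ and $\theta_2$ are any two ground states with the same background and sources, at fields $H_1<H_2$. We abbreviate $F_i=F_{H_i}$. In this section we establish the following statement.

**Result 1.** *If $G(u)$ is strictly increasing, then $\theta_2(u)\ge\theta_1(u)$ for all $u$.*

We will use no equation of motion for the background. The hypothesis holds, for example, in all thermal D$p$-brane geometries, where $G=u^{(7-p)/2}$.

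## 2.2 A shift inequality

Fix a radius $u$ and let $\vartheta$ be any profile. We claim that

$$
\vartheta(u)\le\theta_1(u)\quad\Longrightarrow\quad F_1[\vartheta;u]\ge F_1[\theta_1;u]\,, \tag{2.1}
$$

with strict inequality if $\vartheta(u)<\theta_1(u)$.

Put $\delta=\theta_1(u)-\vartheta(u)$ and consider the shifted profile $\min(\vartheta+\delta,\theta_{\max})$ below $u$. The shift increases neither $V$ nor $|\partial_u\vartheta|$, so it does not increase the free energy. The shifted profile ends at $\theta_1(u)$ and can be continued by $\theta_1$. Since $\theta_1$ is a ground state, (2.1) follows.

Now let $\delta>0$. For a slipping probe the shift lowers $V$, so the inequality is strict. For a joining probe it is strict whenever the shift removes a piece of the brane.

In the remaining case $\vartheta+\delta<\theta_{\max}$ almost everywhere. Note that a ground state which equals $\theta_{\max}$ at some radius does so at all smaller radii, because this costs nothing. Thus if $\theta_1(u)=\theta_{\max}$ we have $F_1[\theta_1;u]=0<F_1[\vartheta;u]$. Otherwise, equality in (2.1) would make the shifted profile, continued by $\theta_1$, a ground state with $V>0$ almost everywhere. Such a ground state is constant, since any slope adds to its free energy. But this profile equals $\theta_1(u)>0$ at $u$ and vanishes at infinity, so equality is impossible.

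## 2.3 Comparing two magnetic fields

The field enters the integrand of (1.1) only through a factor $\sqrt{s+H^2}$, with $s=G^2$. The ratio of the integrands at the two fields is

$$
k(s)=\sqrt{\frac{s+H_2^2}{s+H_1^2}}=1+\int_s^\infty d\sigma\,\left|\frac{dk}{d\sigma}\right| .
$$

For any profile $\vartheta$ that agrees with $\theta_1$ at large $u$, exchanging the order of integration gives

$$
F_2[\vartheta]-F_2[\theta_1]=\big(F_1[\vartheta]-F_1[\theta_1]\big)+\int_0^\infty d\sigma\,\left|\frac{dk}{d\sigma}\right|D(\sigma)\,. \tag{2.2}
$$

Here $D(\sigma)$ is the contribution to $F_1$ from the part of $\vartheta$ on which $s<\sigma$, minus the same quantity for $\theta_1$. The term in brackets is non-negative because $\theta_1$ is a ground state.

Suppose that $\theta_2<\theta_1$ on some maximal interval $I$. Let $\vartheta$ equal $\theta_2$ on $I$ and $\theta_1$ elsewhere, and let $\hat\vartheta=\theta_1+\theta_2-\vartheta$. If $I$ is bounded, we have merely exchanged two pieces of the profiles. Since $\theta_2$ is a ground state,

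$$
F_2[\vartheta]-F_2[\theta_1]=F_2[\theta_2]-F_2[\hat\vartheta]\le0\,. \tag{2.3}
$$

If $I$ is unbounded, we instead take $\vartheta=\theta_2+\chi\,(\theta_1-\theta_2)$ on $I$, where $\chi$ rises linearly from 0 to 1 on $[\Lambda,2\Lambda]$. Then

$$
F_2[\vartheta]-F_2[\theta_1]\le E(\Lambda)\equiv F_2[\vartheta]+F_2[\hat\vartheta]-F_2[\theta_1]-F_2[\theta_2]\,. \tag{2.4}
$$

Only the range $[\Lambda,2\Lambda]$ contributes to $E$, and the terms linear in $\theta_1-\theta_2$ cancel. The sources agree, so this difference is normalizable and $E\to0$ as $\Lambda\to\infty$. Explicitly, $\theta_1-\theta_2=O(u^{-n})$ and $E=O(\Lambda^{1-n})$ in the D3 background. In the Witten–Sakai–Sugimoto model $\theta_1-\theta_2=O(u^{-9/2})$ and $E=O(\Lambda^{-9/2})$.

So far we have not used the hypothesis on $G$. If $G$ is increasing, the region $s<G(u)^2$ is just the region below $u$, and

$$
D\big(G(u)^2\big)=F_1[\vartheta;u]-F_1[\theta_1;u]\,.
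$$

By (2.1) this is non-negative everywhere. For $u\in I$ with $u<\Lambda$ it is positive and independent of $\Lambda$. The right hand side of (2.2) therefore exceeds a fixed positive number, which contradicts (2.3) or (2.4). This proves Result 1.

## 2.4 Concluding remarks

The tip radius $u_0$ is non-decreasing in $H$, and so is the constituent quark mass $\int_{u_h}^{u_0}du\sqrt{|g_{tt}|g_{uu}}$. If the ground state at some field breaks chiral symmetry, or stays outside the horizon, then every ground state at a larger field does the same. Hence the chiral restoration and meson melting temperatures are non-decreasing in $H$.

We can also fix the sign of the jump in the magnetization $M=-\partial_HF$. Let a broken ground state coexist with the symmetric one at $H>0$. Differentiating in $H$ multiplies the integrand by $H/(s+H^2)$. Taking $\theta_1$ to be the broken state and $\vartheta\equiv0$, we get

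$$
M_{\rm broken}-M_{\rm symmetric}=\int_0^\infty d\sigma\,\frac{H\,D(\sigma)}{(\sigma+H^2)^2}>0\,. \tag{2.5}
$$

Section 5.3.3 of ref. [20] reports a negative jump for the Witten–Sakai–Sugimoto model. With $T$ and $L$ held fixed, the jump must be positive.

# 3 Flavoured $\mathcal N=4$ Yang–Mills theory at finite density

## 3.1 Introductory remarks

We now turn on a charge density $d$ and work in the canonical ensemble.

**Result 2.** *In the D3/D7 and D3/D5 systems, at any fixed $T\ge0$, $m\ge0$ and $d$, we have $\theta_2(u)\ge\theta_1(u)$ for all $u$. The condensate is strictly larger at $H_2$ than at $H_1$, unless both embeddings are the symmetric one.*

The ordering at $d=0$ is Result 1, so we take $d\ne0$ until section 3.5.

## 3.2 General set-up

Define $\xi$ by $d\xi=du/(u\sqrt f)$. Eliminating the worldvolume electric field gives the standard free energy at fixed density [9, 16],

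$$
F_H=\int W\sqrt{d\xi^2+d\theta^2}\,,\qquad W=u\sqrt f\,\sqrt{d^2+(u^4+H^2)\,q^2}\,,\qquad q=u^{n-2}\cos^n\theta\,. \tag{3.1}
$$

The field again enters through $\sqrt{s+H^2}$, but now

$$
s=u^4+\frac{d^2}{q^2}\,. \tag{3.2}
$$

Since $W$ decreases strictly with $\theta$, equations (2.1)–(2.4) remain valid. However, $s$ now depends on the embedding and is not monotonic along it. Our task is to show that $D(\sigma)\ge0$ nevertheless.

We set $H=H_1$ and regard $F_1$ as length in the metric $W^2(d\xi^2+d\theta^2)$. This metric is smooth for $u>u_h$ and symmetric under reflection in $\theta=0$ and in $\theta=\pi/2$. These two lines are therefore geodesics, and any curve can be folded into the strip between them without changing its length. A geodesic confined to the strip either is one of the edges or does not touch them in its interior.

Let $\alpha$ be the downward inclination of a geodesic, so that $d\theta/d\xi=-\tan\alpha$. In terms of the Euclidean arc length $\ell$, the geodesic equation is

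$$
\frac{d\alpha}{d\ell}=-\cos\alpha\;\partial_\theta\log W-\sin\alpha\;\partial_\xi\log W\,. \tag{3.3}
$$

Because $\partial_\xi W>0$, a geodesic that starts with $|\alpha|<\pi/2$ keeps this property. It is then a graph over $u$.

Let $\rho_\epsilon(P)$ be the distance from the line $u=u_h+\epsilon$ to a point $P$. It is attained by a geodesic that leaves this line with $\alpha=0$, and hence by a graph. Its limit $\rho(P)$ as $\epsilon\to0$ is the distance from the horizon, and $\rho\to0$ uniformly as $u\to u_h$. Minimizing over graphs is thus the same as minimizing over all curves.

It follows that the graph $\Gamma$ of $\theta_1$ is a smooth geodesic, and that arc length along it equals $\rho$. If $\theta_1\equiv0$ the ordering is trivial, so we assume $0<\theta_1<\pi/2$.

Equation (3.3) gives $d(W\sin\alpha)/d\xi=-\partial_\theta W/\cos\alpha>0$. Since $W\to0$ at the horizon, $\alpha>0$ on $\Gamma$. So $\theta$ decreases strictly along $\Gamma$, and $q$ increases strictly.

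## 3.3 Properties of the solutions

### 3.3.1 A bound on the slope of the D7-brane

Here $n=3$, and we consider geodesic graphs inside the strip. A prime denotes $u\,d/du$. We introduce

$$
\tau=\tan\theta\,,\qquad z=\frac{\sqrt f\,\tan\alpha}{\tau}\,,\qquad p=(u^4-u_h^4)^{3/4}\sin\theta\,,
$$

$$
x=\frac{(u^4+H^2)q^2}{d^2+(u^4+H^2)q^2}\,,\qquad y=\frac{u^4q^2}{d^2+(u^4+H^2)q^2}\,.
$$

These definitions imply

$$
f'=4(1-f)\,,\qquad \theta'=-\frac{z\tau}{f}\,,\qquad (\log p)'=\frac{3-z}{f}\,, \tag{3.4}
$$

$$
\partial_\theta\log W=-3x\tau\,,\qquad \partial_\xi\log W=\sqrt f\left[1+x+2y+\frac{2(1-f)}{f}\right].
$$

The geodesic equation (3.3) then becomes

$$
fz'=z^2+f\big[3x-(1+x+2y)z\big]+z^2\tau^2\left[1+3x-z\Big(1+x+2y+\frac{2(1-f)}{f}\Big)\right]. \tag{3.5}
$$

At $z=3$ the variable $x$ drops out. We can therefore write, with $g$ continuous along the solution,

$$
z'=g\,(z-3)+\frac{3B}{f}(1-J)\,,\qquad J=\frac{6A\tau^2}{fB}\,, \tag{3.6}
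$$

where

$$
A=3-2f+3fy>0\,,\qquad B=3-f-2fy>0\,.
$$

Note that $J$ depends only on the position $(u,\theta)$. In the appendix we verify two of its properties.

**(a)** Along a curve of constant $q$, we have $J'>0$ wherever $J=1$.

**(b)** Along a curve with $z\ge3$, we have $J'<0$ wherever $J=1$.

Suppose that a geodesic has $z=3$ and $J\le1$ at some radius. By (b), $J<1$ just beyond this radius. By (3.6), $z>3$ for as long as $J<1$. By (b) again, $J$ cannot return to 1 while $z\ge3$. The geodesic is thus *trapped*: it has $z>3$ and $J<1$ at all larger radii.

In particular, any geodesic that passes from $z\le3$ to $z>3$ is trapped. Indeed $z'\ge0$ at the last point with $z=3$, and (3.6) then gives $J\le1$ there.

We can now show that

$$
z\le3\ \text{ on }\Gamma\,,\qquad\text{so that } p \text{ is non-decreasing along }\Gamma\,. \tag{3.7}
$$

Suppose $z>3$ at some point of $\Gamma$. Since $p$ is positive and vanishes at the horizon, (3.4) gives an earlier point with $z<3$. Hence $\Gamma$ is trapped. If $m>0$, then $z\to1$ at the boundary, which is a contradiction. If $m=0$, then $z\to3$. In this limit $f,x,y\to1$ and $\tau\to0$, so (3.5) gives $g\to2$. By (3.6) the positive quantity $z-3$ is then eventually increasing, and it cannot tend to zero. This proves (3.7).

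### 3.3.2 A comparison of distances

We return to $n=2$ or $3$. Let $P$ and $R$ be points of $\Gamma$, with $P$ at the smaller radius. Let $K$ be the set of points on or below $\Gamma$ with $q\le q(P)$. We claim that

$$
{\rm dist}(Q,R)\ge{\rm dist}(P,R)\qquad\text{for all } Q\in K\,. \tag{3.8}
$$

Let $X$ be the part of the level curve $q=q(P)$ that runs inward from $P$. A path from $K$ to $R$ must meet either $X$ or the part of $\Gamma$ before $P$. Points of the latter satisfy (3.8) because $\Gamma$ is a shortest curve. So it suffices to take $Q\in X$.

We have ${\rm dist}(Q,R)\ge\rho(R)-\rho(Q)$ and ${\rm dist}(P,R)=\rho(R)-\rho(P)$. A point that violates (3.8) must therefore have

$$
\rho(Q)>\rho(P)\,. \tag{3.9}
$$

Consider a geodesic that attains $\rho_\epsilon$ at a point of $X$, and move its end point along $X$. By the first variation formula, its length changes at the rate

$$
W\cos\alpha\quad(n=2)\,,\qquad W\cos\alpha\,\Big(1-\frac z3\Big)\quad(n=3) \tag{3.10}
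$$

per unit $\xi$. Here we used that the slope $d\theta/d\xi$ of $X$ is zero for $n=2$ and $\sqrt f/(3\tau)$ for $n=3$.

The varied curve gives an upper bound on $\rho_\epsilon$. So wherever (3.10) is non-negative, the upper one-sided derivative of $\rho_\epsilon$ in the inward direction is non-positive. If this holds all the way from $P$ to $Q$, continuity gives $\rho_\epsilon(Q)\le\rho_\epsilon(P)$, and (3.9) is excluded. This settles the case $n=2$.

For $n=3$ the geodesic starts with $z=0$. If it ends with $z>3$ it is trapped, and so $J<1$ at its end point. Thus (3.10) is non-negative wherever $J\ge1$. If $J(Q)\ge1$, property (a) gives $J\ge1$ between $Q$ and $P$. Every violating point therefore has $J(Q)<1$.

Suppose that violating points exist. By (3.9) they stay away from the horizon, so there is one, $Q$, that is closest to $R$. Paths to $R$ that pass near the horizon have length at least $\rho(R)-o(1)$, which exceeds ${\rm dist}(P,R)$. Hence a shortest path from $Q$ to $R$ exists.

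This path is a geodesic orthogonal to $X$. The same is true if $\theta(Q)=0$, since $X$ continues smoothly by reflection, but in that case the geodesic would be the line $\theta=0$, which misses $R$. So $\theta(Q)>0$. The path leaves $Q$ towards larger $q$, for otherwise it would meet the boundary of $K$ again at a point closer to $R$.

The initial direction is therefore that of $\nabla q$, which has $\tan\alpha=3\tau/\sqrt f$, or $z=3$. Since $J(Q)<1$, the path is trapped, and (3.4) gives $p(R)<p(Q)$. On the other hand $p(Q)<p(P)$, because both $u$ and $\theta$ increase outward along $X$. Finally $p(P)\le p(R)$ by (3.7). These three inequalities are contradictory, which proves (3.8).

## 3.4 Comparing two magnetic fields

Let $\vartheta\le\theta_1$ be a profile on an interval $[u_-,u_+]$ with $u_->u_h$, and let $q_-$ be the value of $q$ at its starting point. We first show that

$$
\text{length of }\vartheta\ \ge\ \text{length of the part of }\Gamma\text{ over }[u_-,u_+]\text{ on which } q\ge q_-\,. \tag{3.11}
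$$

Shift $\vartheta$ upward by $\delta=\min(\theta_1-\vartheta)$. This does not increase its length, and the shifted curve touches $\Gamma$ at some point $R$. Apply (2.1) to the profile that follows $\Gamma$ up to $R$ and the shifted curve afterwards. It shows that, between $R$ and $u_+$, the shifted curve is at least as long as $\Gamma$.

Let $P$ be the first point of $\Gamma$ over $[u_-,u_+]$ with $q\ge q_-$. If there is no such point before $R$, we are done. Otherwise the shifted curve starts in the set $K$ associated with $P$. By (3.8), its part before $R$ is at least as long as the arc of $\Gamma$ from $P$ to $R$. This proves (3.11).

The inequality is strict if $\vartheta(u_+)<\theta_1(u_+)$. In that case either $\delta>0$ and the shift shortens the curve, or $\delta=0$ and (2.1) is strict.

Now take the profile $\vartheta\le\theta_1$ constructed in section 2.3. The radii at which it has $s<\sigma$ form a union of bounded intervals $(u_-,u_+)$. Since $s$ increases with $\theta$, these intervals contain every radius at which $\Gamma$ has $s<\sigma$. There are two cases.

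- If $u_-=u_h$, the interval contributes a non-negative amount to $D(\sigma)$ by (2.1).
- If $u_->u_h$, then $u_-^4+d^2/q_-^2=\sigma$. By (3.2), any point with $u>u_-$ and $s<\sigma$ has $q>q_-$. The contribution is then non-negative by (3.11).

Hence $D(\sigma)\ge0$ for all $\sigma$.

If $I$ is bounded, then $F_1[\vartheta]>F_1[\theta_1]$. Otherwise $\vartheta$ would be a ground state, and so a geodesic that agrees with $\Gamma$ at large $u$ but not everywhere. Equation (2.2) now contradicts (2.3).

If $I$ is unbounded, pick $u_*\in I$. For every $\sigma>s(u_*,\theta_2(u_*))$, the interval containing $u_*$ ends inside $I$. Thus $D(\sigma)$ is positive, and it is independent of $\Lambda$ once $\Lambda^4>\sigma$. Equation (2.2) now contradicts (2.4).

We conclude that $\theta_2\ge\theta_1$ everywhere.

## 3.5 The condensate and the phase structure

Normalize $r=e^\xi$ so that $r/u\to1$ at the boundary. Then $\sin\theta=m/r+c/r^n+\dots$, where $c\propto-\langle\bar\psi\psi\rangle$. The ordering gives $c_2\ge c_1$.

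Suppose $c_2=c_1$. If $\theta_1\equiv0$, then $m=c_2=0$ and $\theta_2\equiv0$ as well. Otherwise $\theta_1\sim r^{-j}$, with $j=1$ or $j=n$. The field first enters the near-boundary expansion through the term $-2H^2/r^4$ in $\partial_\xi\log W$. To leading order, the difference $\Delta=\theta_2-\theta_1$ therefore obeys

$$
(\partial_\xi+1)(\partial_\xi+n)\Delta=\frac{2(H_2^2-H_1^2)}{r^4}\,\partial_\xi\theta_1\,.
$$

Both homogeneous solutions are absent, so

$$
\Delta\simeq-\frac{2j\,(H_2^2-H_1^2)}{(j+3)(j+4-n)}\,\frac{\theta_1}{r^4}<0\,.
$$

This contradicts the ordering. Hence $c_2>c_1$, which completes the proof of Result 2.

Let us note three consequences.

**A single critical field.** At $m=0$ there is one value $H_c(T,d)$ such that all ground states are symmetric below it and broken above it. There is no re-entrant symmetric phase.

The value $H_c$ is finite because of the familiar infrared instability [12, 15]. The second variation about $\theta=0$ is $\int d\xi\,W[(\partial_\xi\theta)^2-nx\theta^2]$. On the window $H^{1/4}<u<e^3H^{1/4}$ we have $x\to1$ and $W\propto e^{(n-1)\xi}$ as $H\to\infty$. There is then a negative mode, since $\pi/\sqrt{n-(n-1)^2/4}<3$.

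**An upper bound on catalysis.** At $d=0$, let $T_*(H,m)$ be the supremum of the temperatures at which there is a Minkowski ground state. Take two ground states at the same $H$ and $T$ with masses $m_1<m_2$. Their pointwise minimum and maximum have the same total free energy as the original pair, and agree with them near the boundary. So the maximum is a ground state for $m_2$, and $T_*$ is non-decreasing in $m$.

Scale invariance then gives $T_*(\lambda^2H,m)\le T_*(\lambda^2H,\lambda m)=\lambda T_*(H,m)$ for $\lambda>1$. Together with Result 1, this yields

$$
1\le\frac{T_*(H_2,m)}{T_*(H_1,m)}\le\sqrt{\frac{H_2}{H_1}}\,. \tag{3.12}
$$

The upper bound is attained at $m=0$.

**Fixed chemical potential.** A ground state at fixed chemical potential is also a ground state at its own density. Any inverse catalysis in these two systems must therefore come from the change of the density with the field.

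# 4 The phase boundary of the Witten–Sakai–Sugimoto model

## 4.1 Introductory remarks

For joining probes at $d=0$ we can be more explicit. Let $T_c(H)$ be the chiral restoration temperature in the deconfined background. It is known that $T_c(0)\approx0.154/L$ [1]. The growth and saturation of $T_c(H)$ were found numerically in refs. [6, 17], and were studied in ref. [21] with the approximation $f\simeq1$ on the U-shaped branes. We derive them without approximation.

**Result 3.** *For $0<H_1<H_2$,*

$$
1<\frac{T_c(H_2)}{T_c(H_1)}<\left(\frac{H_2}{H_1}\right)^{1/3},\qquad T_c(0)<T_c(H_1)<\frac{0.238}{L}\,. \tag{4.1}
$$

## 4.2 The critical separation

Define $dv=\sqrt{a/\kappa}\,du$. The free energy (1.1) of a joining probe becomes $\int W\sqrt{dv^2+d\theta^2}$, where now $W=V\sqrt{\kappa\,(1+H^2/G^2)}$. We suppose that $v$ has a finite range, and that $W$ rises from 0 to $\infty$ with positive derivative.

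Consider a U-shaped profile with $W=W_0$ at its tip. The Cauchy–Schwarz inequality gives

$$
W\sqrt{dv^2+d\theta^2}\ge W_0\,|d\theta|+\sqrt{W^2-W_0^2}\;dv\,.
$$

Subtracting the free energy of the straight branes, we get

$$
F_{\cup}-F_{\parallel}\ge W_0\left[\frac L2-\mathcal I(W_0)\right],\qquad \mathcal I(W_0)=\int dv\;\varphi\!\left(\frac{W}{W_0}\right). \tag{4.2}
$$

Here $\varphi(t)=t$ for $t\le1$ and $\varphi(t)=t-\sqrt{t^2-1}$ for $t\ge1$. This function rises to $\varphi(1)=1$ and then falls to zero.

Equality holds in (4.2) for the classical solution with tip at $W_0$, whose half separation is

$$
\int_{W>W_0}\frac{W_0\,dv}{\sqrt{W^2-W_0^2}}=\frac{d}{dW_0}\big(W_0\,\mathcal I\big)\,. \tag{4.3}
$$

By dominated convergence, $\mathcal I$ vanishes as $W_0\to0$ and as $W_0\to\infty$, so it has a maximum. We claim that the transition occurs at

$$
L_c=2\max_{W_0}\int dv\;\varphi\!\left(\frac W{W_0}\right). \tag{4.4}
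$$

For $L>L_c$ the straight branes are favoured, by (4.2). At the maximum of $\mathcal I$, (4.3) equals $L_c/2$, so there is a U-shaped solution with separation $L_c$ and $F_\cup=F_\parallel$. For $L<L_c$ we move its two halves towards each other and discard the overlap. This gives $F_\cup<F_\parallel$ and proves (4.4).

Next we show that $L_c$ increases strictly with $H$ when $G$ is strictly increasing. Let $v_0$ be the optimal tip position at $H_1$, and use it as a trial position at $H_2$. The ratio $W(v)/W(v_0)$ is multiplied by $k(v)/k(v_0)$. Since $k$ decreases with $v$, the ratio moves closer to 1 on both sides of $v_0$. It does not cross 1, because $W$ is increasing at both fields. The integrand of (4.4) therefore increases at every $v\ne v_0$.

## 4.3 The chiral restoration temperature

In the deconfined Witten–Sakai–Sugimoto background,

$$
W=u^{5/2}\sqrt{f\,(u^3+H^2)}\,,\qquad dv=\frac{du}{u^{3/2}\sqrt f}\,,\qquad T=\frac{3\sqrt{u_h}}{4\pi}\,.
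$$

Rescaling $u$ by $u_h$ in (4.4) gives $TL_c=\Theta(H/T^3)$, where $\Theta$ is positive, continuous and strictly increasing. The equation $TL=\Theta(H/T^3)$ thus has a unique solution $T_c$, which increases strictly with $H$. As $T_c$ grows, the same equation forces $H/T_c^3$ to grow. This proves all of (4.1) except the last bound.

For that bound we change the integration variable in (4.4) to $\log W$. Since $\int_0^\infty\varphi(t)\,dt/t=\pi/2$,

$$
L_c\le\frac{\pi}{\inf\,(d\log W/dv)}\,.
$$

For every $H$ we have

$$
\frac{d\log W}{dv}=\sqrt{uf}\left[\frac52+\frac{3(1-f)}{2f}+\frac{3u^3}{2(u^3+H^2)}\right]>\sqrt{u_h}\;\frac{f+3/2}{f^{1/2}(1-f)^{1/6}}\,.
$$

The last fraction is smallest when $4f^2-18f+9=0$, that is at $f=(9-3\sqrt5)/4$, where it exceeds $3.155$. Hence

$$
\Theta<\frac{3}{4\times3.155}<0.238\,,
$$

which completes the proof of Result 3.

In particular $T_c$ has a finite limit as $H\to\infty$. Deconfinement occurs at $T=1/(2\pi R_4)$, where $R_4$ is the radius of the $x^4$ circle. So for $L\ge1.5\,R_4$ no magnetic field can separate the chiral transition from deconfinement.

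## 4.4 A note on non-monotonic warp factors

Suppose that $\partial_uG<0$ on some closed interval, and fix $H_1<H_2$. We construct a probe of the form (1.1) that shows inverse catalysis.

Choose $V\sqrt\kappa$ to rise from 0 to $\infty$ with logarithmic derivative larger than $|\partial_u\log G|$. Then $W$ is increasing for every $H$, and (4.4) applies. Choose $a(u)$ so that the given interval has unit length in $v$ and the rest of the geometry has length $\epsilon$.

First restrict the integral (4.4) to the given interval. Its maximum is attained with the tip in that interval, because $\varphi$ has a single peak. There $k$ increases with $v$, so the argument of section 4.2 runs in reverse, and the restricted maximum is strictly smaller at $H_2$ than at $H_1$.

The rest of the geometry adds at most $\epsilon$ to the integral, since $\varphi\le1$. For small $\epsilon$ we therefore have $L_c(H_2)<L_c(H_1)$. At any separation between these two values, raising the field restores chiral symmetry. Thus Result 1 fails for some probe in the class (1.1) as soon as $G$ decreases anywhere.

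# 5 Conclusion

We have proved the universality conjectured in ref. [20] for probe branes of the form (1.1), and identified the condition responsible for it: the warp factor transverse to the field must grow towards the boundary. The probe approximation alone is not enough. In the D3/D7 and D3/D5 systems catalysis persists at every fixed density, temperature and quark mass.

Result 1 also bears on backreacted models. The tachyon action of ref. [13] has the form (1.1), with $G$ equal to the warp factor divided by the gauge field coupling function. That work associates the explicit field dependence of this action with valence quarks. On any background where this $G$ is monotonic, the valence effect can only enhance the tachyon, and inverse catalysis must come from the response of the background. We have not checked this monotonicity for the numerical backgrounds of ref. [13].

Our statements concern homogeneous embeddings with one profile function. They do not cover phase mixtures, or the helical states that the Wess–Zumino term can favour at finite density [19]. Nor do they cover the Witten–Sakai–Sugimoto model at finite density, where the Chern–Simons term contributes. It would be interesting to know whether the inverse catalysis of ref. [21] survives when the density is held fixed.

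# Appendix: Two properties of the function $J$

Here we verify properties (a) and (b) of section 3.3.1. We have $0<f\le1$ and $0<y<1$. From the definition of $y$,

$$
\frac{y}{1-y}=\frac{u^4}{H^2+d^2/q^2}\,,\qquad\text{so that}\qquad\Big(\log\frac y{1-y}\Big)'=4+2\nu\,(\log q)'
$$

with $0<\nu\le1$. Differentiating $J$ along any curve then gives

$$
f(\log J)'=f(\log\tau^2)'+4(1-f)\Big(\frac3B-\frac3A-1\Big)+\omega f\,\big[4+2\nu(\log q)'\big]\,, \tag{A.1}
$$

where

$$
\omega=fy(1-y)\Big(\frac3A+\frac2B\Big)>0\,.
$$

At $J=1$ we also have $\tau^2=fB/(6A)$.

**Property (a).** At constant $q$ we have $\theta'=1/(3\tau)$, so $(\log\tau^2)'=\tfrac23(1+\tau^{-2})$. Dropping the last term of (A.1), which is positive, we find at $J=1$

$$
f(\log J)'>\frac{2f}3+\frac{4A}B+4(1-f)\Big(\frac3B-\frac3A-1\Big)\,.
$$

The right hand side increases with $y$, since $A$ increases and $B$ decreases. At $y=0$ it equals

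$$
\frac{2f}3+\frac{4f\,(3-4f+2f^2)}{(3-f)(3-2f)}>0\,.
$$

**Property (b).** By (3.4), $f(\log\tau^2)'=-2z(1+\tau^2)$ and $(\log q)'=1+3z\tau^2/f>0$. Using $\nu\le1$ in (A.1), we get

$$
f(\log J)'\le z\,(-2-2\tau^2+6\omega\tau^2)+4(1-f)\Big(\frac3B-\frac3A-1\Big)+6f\omega\,. \tag{A.2}
$$

Write $B=3(1-f)+2f(1-y)$ and define $\beta=2f(1-y)/B\in(0,1]$, so that $3(1-f)/B=1-\beta$. Since $3fy\le A-1$,

$$
\omega=y\beta+(1-y)\frac{3fy}{A}\le y\beta+(1-y)\Big(1-\frac1A\Big)\le1\,. \tag{A.3}
$$

At $J=1$ we have $\tau^2\le B/(6A)\le1/2$, because $B\le3$ and $A\ge1$. For $z\ge3$ the first term of (A.2) is therefore at most

$$
z(-2+4\tau^2)\le-6+12\tau^2\le-6+\frac{6(1-f)+4(1-y)}A\,.
$$

We insert this into (A.2), and bound the last term using $f\le1$ and the first inequality of (A.3). The result is

$$
f(\log J)'\le(1-\beta)(4-6y)-(1-f)\Big(4+\frac6A\Big)-\frac{2(1-y)}A\,. \tag{A.4}
$$

For $y\ge2/3$ the right hand side is clearly negative. For $y<2/3$ we use $B\ge2(1-y)$, $4-6y\le4(1-y)$ and $A\le3$ to obtain

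$$
(1-\beta)(4-6y)\le6(1-f)\le(1-f)\Big(4+\frac6A\Big)\,.
$$

The right hand side of (A.4) is then at most $-2(1-y)/A<0$.
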